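\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fl}{\operatorname{fl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bX}{\mathbf{X}}

\title[Finiteness lengths]{Finiteness lengths of locally defined groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma_S$ be the group of bijections of a set $X$ that are given piecewise by an inverse semigroup $S$. Suppose that $S$ has finitely many domain types, structure groups of type $F_\infty$, and a finite expansion scheme that is $n$-connected for all $n$. Farley and Hughes proved that $\Gamma_S$ has type $F_\infty$ if the scheme is also rich in contractions.

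We drop this last hypothesis and give, for each $n$, a necessary and sufficient condition for $\Gamma_S$ to have type $F_n$. All obstructions lie at the finitely many points of the Stone space of $X$ that have finite orbit. If there are no such points, then $\Gamma_S$ has type $F_\infty$. In general, the finiteness length over a field is given by a formula in which each such point contributes one term.
\end{abstract}

\subjclass[2020]{Primary 20F65, 20J05; Secondary 20M18}
\keywords{generalized Thompson groups, Houghton groups, inverse semigroups, finiteness properties, $\Sigma$-invariants}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

A group has \emph{type $F_n$} if it has a classifying space with finitely many cells of dimension at most $n$. Its \emph{finiteness length} $\fl(G)$ is the supremum of the numbers $n$ for which this holds, so that type $F_\infty$ means $\fl(G)=\infty$. The homological properties $FP_n(R)$ give a length $\fl_R(G)$ in the same way. We study these numbers for the groups $\Gamma_S$, where $S$ is an inverse semigroup of partial bijections of a set $X$, and $\Gamma_S$ consists of the bijections of $X$ that are finite disjoint unions of members of $S$.

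Two kinds of behavior were already visible in the work of Brown \cite{Brown}. Thompson's group $V$ has type $F_\infty$, while Houghton's group $H_m$ has finiteness length $m-1$. Many relatives of $V$ have since been shown to have type $F_\infty$, usually with the help of complexes like those of Stein \cite{Stein}. Examples are the full groups of irreducible shifts of finite type \cite{Matui} and of their products \cite{Li}, and the group $QV$ \cite{QV}. On the side of Houghton's groups, Bieri and Sach \cite{BS} found the finiteness length of the group of piecewise translations of a stack of orthants, and gave lower bounds for groups of piecewise isometries.

Farley and Hughes \cite{FH} built a framework that contains both kinds of group. Their main theorem \cite[Theorem 8.2]{FH} assumes finitely many domain types, structure groups of type $F_\infty$, and an expansion scheme $\E$ that has finite sets $\E(b)$ and is $n$-connected for all $n$. We call these the \emph{standing hypotheses}. The theorem says that $\Gamma_S$ has type $F_\infty$ if, in addition, $\E$ is \emph{rich in contractions}. The additional hypothesis fails for $QV$, for $H_m$, and for the Bieri--Sach groups. An inductive test \cite[Propositions 8.10 and 8.11]{FH} handles $QV$, but further cases, among them a group $2QV$, are left open in \cite[Remark 8.13]{FH}. Farley's later theory of expansion sets \cite{Farley} still uses richness in contractions. The general criteria of Li \cite{Li} and of Belk, Hyde and Matucci \cite{BHM} have other hypotheses, and are also sufficient conditions only.

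Our aim is to describe the finiteness properties of $\Gamma_S$ under the standing hypotheses alone. The group acts on a Stone space $\widehat X$, and we call a point with finite orbit a \emph{cusp}. There are finitely many cusps; for $H_m$ they are the $m$ ends. The clopen sets that contain no cusp generate a finitely generated Grothendieck group $K$. To each cusp $x$ we attach a \emph{local group} $\Lambda_x$ of type $F_\infty$ and a homomorphism $\phi_x:\Lambda_x\to K$, which measures how much material an element moves away from $x$. The main result, Theorem \ref{thm:main}, says that
\[
\Gamma_S\text{ has type }F_n\iff \ker\Bigl(\sum_x\phi_x:\prod_x\Lambda_x\to K\Bigr)\text{ has type }F_n,
\]
and similarly for $FP_n(R)$. Over a field $R$ this leads to the formula
\[
\fl_R(\Gamma_S)+1=\min_{\lambda}\ \sum_{x}d_R(\lambda\phi_x).
\]
Here $\lambda:K\to\R$ runs over the homomorphisms for which some $\lambda\phi_x$ is non-zero. The number $d_R(\chi)$ is the first degree in which the character $\chi$ leaves the Bieri--Neumann--Strebel--Renz invariants, and $d_R(0)=0$. We mention four consequences.
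\begin{enumerate}
\item If there are no cusps, then $\Gamma_S$ has type $F_\infty$. This applies to $2QV$.
\item If $K$ is finite, then $\Gamma_S$ has type $F_\infty$. Richness in contractions forces $K$ to be finite, so this contains \cite[Theorem 8.2]{FH}.
\item If every orbit of non-isolated cusps has at least $m$ points, then $\Gamma_S$ has type $F_{m-1}$. This bound is sharp.
\item Replacing $X$ by $m$ interchangeable copies of itself multiplies $\fl_R+1$ by $m$, for every field $R$.
\end{enumerate}
We also evaluate the local terms for the product actions of \cite{FH}, where the finiteness length can then be read from finitely many vectors in $K\otimes\R$.

Since the descending links in the complexes of \cite{FH} may be poorly connected, we move discs directly. Moving chains by finitely many rules is the idea behind the $\Sigma$-criterion of Bieri and Renz \cite{BR}. In our setting a rule can be applied only where spare material is available, and much of the work lies in choosing that material continuously. Complexes of spare copies are familiar from homological stability \cite{RW}.

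The paper is arranged as follows. Section \ref{sec:prelim} collects topological tools. Section \ref{sec:objects} recalls the framework of \cite{FH} and introduces cusps and local groups. Section \ref{sec:large} proves type $F_n$ for all sufficiently large objects, which settles the case without cusps and supplies the stabilizers needed later. Section \ref{sec:nbhd} constructs complexes of neighborhoods of the cusps, and Section \ref{sec:compare} compares two of them. Section \ref{sec:final} contains the main theorem and its applications.

\section{Topological preliminaries}\label{sec:prelim}

Subsection \ref{ss:brown} states the known criteria that we use. Subsection \ref{ss:label} gives a way to make continuous choices, and Subsection \ref{ss:cat} concerns complexes that depend functorially on an object.

Throughout, $0\in\N$, and $R$ is $\Z$ or a field. The \emph{carrier} of a point or cell of a CW-complex is the smallest subcomplex containing it. A minimum over the empty set is $\infty$.

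\subsection{Brown's criterion and the $\Sigma$-invariants}\label{ss:brown}

An increasing family $(Y_r)$ of subcomplexes with union $Y$ is \emph{essentially $(n-1)$-connected} if for each $r$ there is $r'$ such that every sphere of dimension less than $n$ in $Y_r$ is null-homotopic in $Y_{r'}$. Essential $(n-1)$-acyclicity over $R$ is defined likewise, using reduced cycles.

\begin{theorem}[Brown's criterion \cite{Brown}]\label{thm:brown}
Let $G$ act cellularly on an $(n-1)$-connected complex $Y$, with cell stabilizers of type $F_n$. Let $(Y_r)$ be a filtration by invariant subcomplexes, each with finitely many orbits of cells of dimension at most $n$. Then $G$ has type $F_n$ if and only if $(Y_r)$ is essentially $(n-1)$-connected, and type $FP_n(R)$ if and only if $(Y_r)$ is essentially $(n-1)$-acyclic over $R$.
\end{theorem}

\begin{definition}[depth of a character]
Let $G$ have type $F_\infty$, and let $\chi:G\to\R$ be a non-zero homomorphism. Put
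\[
d(\chi)=\min\{n:[\chi]\notin\Sigma^n(G)\},\qquad d_R(\chi)=\min\{n:[\chi]\notin\Sigma^n(G;R)\}.
\]
Thus $1\le d(\chi)\le d_{\Z}(\chi)\le d_R(\chi)\le\infty$. Put $d(0)=d_R(0)=0$.
\end{definition}

The invariants can be computed as follows (see \cite{BR} and \cite[Section 8]{Bux}). Let $G$ act cocompactly on a contractible complex, with stabilizers of type $F_\infty$ on which $\chi$ vanishes, and take a $\chi$-equivariant height function. Then $[\chi]\in\Sigma^n(G)$ if and only if the subcomplexes of height at least $-r$ form an essentially $(n-1)$-connected filtration. Essential acyclicity characterizes $\Sigma^n(G;R)$.

\begin{theorem}[kernels and products]\label{thm:sigma}
Let $G$ and $G'$ have type $F_\infty$.
\begin{enumerate}
\item \textup{(Bieri--Renz \cite{BR}, Renz \cite{Renz})} If $\phi:G\to K$ is a homomorphism to an abelian group, then $\fl(\ker\phi)+1$ is the minimum of $d(\lambda\phi)$ over all homomorphisms $\lambda:K\to\R$ with $\lambda\phi\ne0$. The same holds for $\fl_R$ and $d_R$.
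\item \textup{(Meinert, see \cite{Gehrke}; Bieri--Geoghegan \cite{BG})} For characters $\chi$ of $G$ and $\chi'$ of $G'$, the character $\chi+\chi'$ of $G\times G'$ satisfies $d(\chi+\chi')\ge d(\chi)+d(\chi')$. If $R$ is a field, then $d_R(\chi+\chi')=d_R(\chi)+d_R(\chi')$.
\end{enumerate}
\end{theorem}

\subsection{Labellings}\label{ss:label}

\begin{definition}[abundant sets]
Let $Q$ be a set of \emph{labels}, with a symmetric irreflexive relation called \emph{compatibility}. For $Q'\subseteq Q$, let $L(Q')$ be the flag complex on $Q'$ defined by this relation. We call $Q'$ \emph{$m$-abundant} if, for any $m$ or fewer members of $Q$, some member of $Q'$ is compatible with all of them.
\end{definition}

\begin{lemma}[continuous choice of labels]\label{lem:label}
Let $P$ be a compact metrizable space of covering dimension at most $n$. Suppose that each $p\in P$ is given an open neighborhood $O_p$ and a $(2n+2)$-abundant set $Q_p$. There is a map $\theta:P\to L(Q)^{(n)}$ such that, for all $p'\in P$, each vertex of the carrier of $\theta(p')$ lies in some $Q_p$ with $p'\in O_p$.
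\end{lemma}

\begin{proof}
A flag complex in which any $2k+2$ or fewer vertices have a common neighbor is $k$-connected. This is a well-known nerve argument (compare \cite{Kahle} and the proof of \cite[Theorem 8.2]{FH}), by induction from $k=-1$. Cover the complex by the closed stars of its vertices. For $2\le s\le k+2$, an intersection of $s$ stars is a flag complex in which any $2k+2-s$ vertices have a common neighbor, so it is $(k-s+1)$-connected. The nerve has a full $(2k+1)$-skeleton. The Nerve Theorem \cite[Theorem 2.10]{FH} gives the claim.

Now take a finite open cover of $P$ by sets $O'_i\subseteq O_{p_i}$ whose nerve has dimension at most $n$, and map $P$ to the nerve by a partition of unity. By the claim and induction on dimension, we can map each simplex $\tau$ of the nerve into $L(\bigcup_{i\in\tau}Q_{p_i})^{(n)}$. Let $\theta$ be the composite.
\end{proof}

\begin{lemma}[collapsing collars]\label{lem:collar}
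A finite CW-complex $P$ has a self-map $g$ such that every $p\in P$ has a neighborhood that $g$ sends into the carrier of $p$. Moreover, $g$ is homotopic to the identity by a homotopy that preserves all subcomplexes.
\end{lemma}

\begin{proof}
Add one cell at a time. If the new cell has attaching map $\varphi$, define $g$ to be $g\varphi$, radially constant, on an outer collar. On a second collar use the homotopy from $g\varphi$ to $\varphi$, and on the remaining disc use the characteristic map. The homotopy extends by shrinking the collars.
\end{proof}

\subsection{Complexes over a category}\label{ss:cat}

Let $\cC$ be a small category. A \emph{free $\cC$-complex} is a functor from $\cC$ to spaces that is built by attaching cells $\cC(A,-)\times B^d$, where $B^d$ is a ball. It has \emph{finite type} if there are finitely many such cells in each dimension. The elementary homotopy theory is the usual one \cite{DL}. In particular, cellular approximation holds, and a natural map from a free complex lifts through an objectwise weak equivalence, uniquely up to natural homotopy. The following is a form of Wall's domination argument.

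\begin{lemma}[finite type models]\label{lem:dominate}
Suppose that all morphisms of $\cC$ are monic. Let $M$ be a functor built from cells $(\cC(A,-)/H)\times B^d$, finitely many in each dimension, where each $H\le\operatorname{Aut}(A)$ has type $F_\infty$. Suppose that $M$ receives a natural map from a functor with weakly contractible values. Then some free $\cC$-complex of finite type has contractible values.
\end{lemma}

\begin{proof}
Each $H$ acts freely on $\cC(A,-)$. Replace the corresponding cell by $(\cC(A,-)\times_H EH)\times B^d$, where $EH$ has finitely many orbits of cells in each dimension, and lift the attaching maps inductively. We obtain a weak equivalence $M'\to M$ with $M'$ free of finite type. Any free complex $Y$ with contractible values therefore admits natural cellular maps $Y\to M'\to Y$. Their composite $f$ is naturally homotopic to the identity.

Suppose that $Y^{(d-1)}$ is finite. Choose a finite subcomplex $Y'$, with $Y^{(d-1)}\subseteq Y'\subseteq Y^{(d)}$, that contains $f(Y^{(d)})$ and the track of $Y^{(d-1)}$ under a cellular homotopy from the identity to $f$. The inclusion $Y^{(d-1)}\to Y'$ factors through $Y^{(d)}$ up to homotopy, so the values of $Y'$ are $(d-1)$-connected. We make them contractible by attaching free cells of dimension greater than $d$. Induction on $d$, starting at $d=0$, finishes the proof.
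\end{proof}

\section{Objects, cusps, and local groups}\label{sec:objects}

Subsection \ref{ss:FH} recalls the constructions of \cite{FH}, applied to arbitrary finite sums of domains. Subsections \ref{ss:cancel} and \ref{ss:cusps} draw consequences from the finiteness of the set of domain types. These are close to known properties of finitely generated refinement monoids \cite{Brookfield}, but we prove what we need. Subsection \ref{ss:local} defines the local groups.

\subsection{Objects and their complexes}\label{ss:FH}

Let $S$ be a set of partial bijections of $X$, closed under composition and inversion. A \emph{domain} is the non-empty domain of a member of $S$. As in \cite{FH}, we assume that $X$ is a finite disjoint union of domains.

\begin{definition}[objects and embeddings]
An \emph{object} is a finite disjoint union of copies of domains. An \emph{isomorphism} of objects is a bijection that is a finite disjoint union of copies of members of $S$. We write $\Gamma(Z)$ for the automorphism group of $Z$, so $\Gamma(X)=\Gamma_S$. A \emph{summand} of $Z$ is a subset $A$ such that both $A$ and $Z-A$ are finite disjoint unions of domains. An \emph{embedding} is an isomorphism onto a summand. We write $A\le Z$ if $A$ embeds in $Z$, and $A+Z$ for the disjoint union.
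\end{definition}

Non-empty intersections of domains are domains, so the summands of an object form a Boolean algebra.

An \emph{$S$-structure} \cite[Definition 4.2]{FH} consists of sets $\mathbb S(D,D')\subseteq S$ of bijections $D\to D'$, which form a groupoid of \emph{structure maps}, and of certain finite partitions of domains into domains, called \emph{patterns}. Trivial partitions are patterns. Patterns are preserved by structure maps, by restriction to subdomains, and by replacing their parts with patterns. Every finite partition of a domain into domains is refined by a pattern, and every injection $D\to X$ given piecewise by $S$ restricts to structure maps on the parts of some pattern. The isomorphism classes of the groupoid are the \emph{domain types}.

A \emph{piece} $[f,D]$ of $Z$ is an embedding $f:D\to Z$ of a domain, taken up to precomposition with structure maps. A \emph{pseudovertex} is a finite set $v$ of pieces with disjoint images. Its \emph{rank} is $|v|$, and it is a \emph{vertex} of $Z$ if the images cover $Z$. Replacing a piece $[f,D]$ by the pieces $[f,D']$, for $D'$ in a pattern of $D$, generates a partial order on pseudovertices.

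An \emph{expansion scheme} \cite[Definition 6.1]{FH} assigns to each piece $b$, equivariantly, a set $\E(b)$ of pseudovertices with least element $\{b\}$. An \emph{$\E$-expansion} of $v$ replaces each $b\in v$ by a member of $\E(b)$. It is required that $w'$ be an $\E$-expansion of $w$ whenever $w\le w'$ in $\E(b)$. By equivariance, $\E$ is defined on the pieces of every object. The complex $\Delta(Z)$ has as simplices the chains $v_0<\dots<v_d$ of vertices of $Z$ in which each $v_i$ is an $\E$-expansion of $v_0$.

\begin{convention}[the standing hypotheses]\label{conv:standing}
We fix an $S$-structure and an expansion scheme such that:
\begin{enumerate}
\item there are finitely many domain types, represented by $D_1,\dots,D_t$;
\item each group $\mathbb S(D,D)$ has type $F_\infty$;
\item each set $\E(b)$ is finite;
\item $\E$ is $n$-connected for all $n$; that is, $\{w\in\E(b):\{b\}<w\le v\}$ has contractible order complex whenever $\{b\}<v$.
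\end{enumerate}
\end{convention}

The \emph{type} of a pseudovertex is the vector in $\N^t$ that counts its pieces of each domain type. Pseudovertices of the same type are related by an isomorphism between their images. A set $C$ of vertices is \emph{convex} if $v\le w\le v'$ and $v,v'\in C$ imply $w\in C$. We write $\Delta_C$ for the full subcomplex on $C$.

\begin{proposition}[Farley--Hughes]\label{prop:FH}
Let $Z$ be an object.
\begin{enumerate}
\item The vertices of $Z$ form a directed set. If $C$ is non-empty, convex and directed, then $\Delta_C$ is contractible.
\item The group $\Gamma(Z)$ acts on $\Delta(Z)$ with stabilizers of type $F_\infty$, and cocompactly on the subcomplex of rank at most $k$, for each $k$.
\item Union of vertices induces associative maps $\Delta(Z)\times\Delta(Z')\to\Delta(Z+Z')$, which are simplicial embeddings of the simplicial product.
\end{enumerate}
\end{proposition}

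\begin{proof}
Write $Z$ as a sum of domains. Every vertex can be expanded until each piece lies in one of them, so directedness follows from \cite[Corollary 4.26]{FH}. The proof of \cite[Theorem 6.9]{FH} shows that the link of $v$ in $\Delta_{[v,v']}$ is contractible for $v<v'$, and then \cite[Lemma 2.6]{FH} applies to $C$. Part (2) is \cite[Proposition 6.13 and Corollary 6.15]{FH}, whose proofs apply to $Z$ without change. Part (3) follows from the definition of the simplices.
\end{proof}

\subsection{Cancellation}\label{ss:cancel}

We often use Dickson's lemma, that a subset of $\N^t$ has finitely many minimal elements.

\begin{definition}[large objects]
Let $J\subseteq\{1,\dots,t\}$ and $u=\sum_{j\in J}D_j$. A \emph{$J$-object} is an object that embeds in a multiple of $u$. We call $J$ \emph{closed} if $i\in J$ whenever $D_i$ is a $J$-object. In that case the isomorphism classes of $J$-objects form a commutative monoid generated by the $D_j$, $j\in J$. Let $K_J$ be its Grothendieck group, and let $[A]\in K_J$ denote the class of $A$. A $J$-object $A$ is \emph{$N$-large} if $Nu\le A$.
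\end{definition}

Fix a Euclidean norm on $K_J\otimes\R$, and let $K_J^+\subseteq K_J\otimes\R$ be the convex cone spanned by the $[D_j]$. Bounded subsets of $K_J$ are finite.

\begin{lemma}[cancellation]\label{lem:cancel}
Let $J$ be closed. There is $N_0\ge1$ with the following properties.
\begin{enumerate}
\item Any two $N_0$-large objects with the same class in $K_J$ are isomorphic.
\item Let $N'$ and $r$ be given. For all sufficiently large $N$, an $N_0$-large object whose class is within distance $r$ of $N[u]+K_J^+$ is $N'$-large.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral monoid ring of our monoid is Noetherian, so the annihilators of the powers of $u$ stabilize, say from the exponent $N_0\ge1$. If $[a]=[a']$, then $a+ku\cong a'+ku$ for some $k$, and hence $a+N_0u\cong a'+N_0u$. This proves (1).

For (2), we may assume $N'\ge N_0$. Rounding coefficients, write the class of the object as $N[u]+[a]+c$, where $c$ belongs to a finite set depending only on $r$. For large $N$, each $c+(N-N')[u]$ is the class of a $J$-object. The given object then has the class of an $N'$-large object, and (1) applies.
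\end{proof}

\subsection{Cusps}\label{ss:cusps}

\begin{definition}[cusps; cusp-free objects]
Let $\widehat Z$ be the Stone space of the Boolean algebra of summands of $Z$. We identify summands with clopen sets, and a \emph{neighborhood} of a point of $\widehat Z$ will always be a summand. A \emph{cusp} is a point of $\widehat X$ with finite $\Gamma_S$-orbit, and $\Pi$ is the set of cusps. An object is \emph{cusp-free} if it is isomorphic to a finite sum of summands of $X$ that contain no cusp.
\end{definition}

If an isomorphism between summands of $X$ takes $y$ to $y'\neq y$, then its restriction to a small neighborhood of $y$ extends to an involution of $X$. Such isomorphisms therefore preserve orbits. Cusp-free objects are closed under sums and summands, so they are the $J$-objects for a closed set $J$.

\begin{lemma}[basic properties of cusps]\label{lem:cusps}
\leavevmode
\begin{enumerate}
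\item The set $\Pi$ is finite.
\item Each $y\in\widehat X$ has a neighborhood $U_y$ that embeds in every neighborhood of $y$.
\item Every cusp-free object embeds in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Counting the points that belong to a given finite orbit defines an additive isomorphism invariant of the objects that embed in multiples of $X$. Distinct orbits give linearly independent invariants, because summands separate points. Each invariant is determined by its values on the $D_i$, so there are at most $t$ finite orbits.

(2) By Dickson's lemma, the preorder $\le$ on objects has no infinite strictly descending chain. Choose $U_y$ minimal among the neighborhoods of $y$. If $A$ is another neighborhood, then $U_y\le U_y\cap A$.

(3) By compactness, a cusp-free object embeds in some $U_{y_1}+\dots+U_{y_s}$, where the $y_i$ have infinite orbits. Choose distinct points $y_i'$ in these orbits, and disjoint neighborhoods of them. The $i$th neighborhood contains a copy of $U_{y_i}$.
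\end{proof}

\begin{convention}\label{conv:U}
Except in Section \ref{sec:large}, $J$ will denote the set of cusp-free types. We write $K=K_J$ and $K^+=K_J^+$. For $x\in\Pi$ we fix pairwise disjoint neighborhoods $U_x$ as in Lemma \ref{lem:cusps}(2), and let $U$ be their union. Every embedding $U_x\to U_x$ fixes $x$, since $x$ is the only cusp in $U_x$.
\end{convention}

\subsection{The local groups}\label{ss:local}

We now attach to $U_x$ a reservoir that can absorb any cusp-free object. Let $\{0,1\}^*$ be the set of finite binary words, and put
\[
T=\coprod_{j\in J}\{0,1\}^*\times\N\times D_j .
\]
A \emph{block} is a set $\{(\omega,i)\}\times D_j$. A \emph{$j$-tail} is a set $\{\omega\}\times\{i,i+1,\dots\}\times D_j$. The \emph{branch} $T_\omega$ consists of the points whose first coordinate begins with $\omega$.

Let $S^+$ be the inverse semigroup on $X\sqcup T$ that consists of the copies of members of $S$ between subsets of $X$ or of blocks, the shifts between two $j$-tails, and the prefix replacements between branches. Tails and branches are \emph{new} domains. The other domains, and their finite disjoint unions, are \emph{old}. Isomorphisms take old objects to old objects, and between old objects they are the isomorphisms we had before.

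A tail \emph{splits} into its first block and a shorter tail. The branch $T_\omega$ splits into $T_{\omega0}$, $T_{\omega1}$, and one tail for each $j\in J$. We keep the given structure and scheme on old domains. Shifts and prefix replacements are declared to be structure maps. A pattern of a new domain is obtained by finitely many splittings, followed by old patterns on the resulting blocks. For a new piece $b$, let $\E(b)$ consist of $\{b\}$ and its splitting. Every proper expansion of $\{b\}$ lies above that splitting, so the ordered set in Convention \ref{conv:standing}(4) is a point. There are at most $|J|+1$ new types, and their structure groups are trivial. Thus $S^+$ satisfies the standing hypotheses. By construction,
\begin{equation}\label{eq:T}
T+T\le T,\qquad T+a\cong T\quad\text{for every cusp-free object }a.
\end{equation}

If $A$ and $A'$ are old summands of the same object and their differences are cusp-free, put
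\[
\delta(A,A')=[A-A']-[A'-A]\in K .
\]
This is invariant under embeddings. Comparison with the triple intersection shows that $\delta(A,A')+\delta(A',A'')=\delta(A,A'')$.

\begin{definition}[local groups; flux]
The \emph{local group} at $x\in\Pi$ is $\Lambda_x=\Gamma(U_x+T)$, formed with respect to $S^+$. It fixes $x$, since blocks are cusp-free. The \emph{flux} is the homomorphism
\[
\phi_x:\Lambda_x\to K,\qquad \phi_x(g)=\delta(gU_x,U_x).
\]
We write $\Lambda=\prod_{x\in\Pi}\Lambda_x$ and $\phi=\sum_x\phi_x:\Lambda\to K$.
\end{definition}

\section{The groups of large objects}\label{sec:large}

In this section $J$ is any non-empty closed set and $n\ge1$ is fixed. Subsection \ref{ss:span} shows that discs can be confined to simplices in which only a bounded number of pieces change. Subsection \ref{ss:lower} uses the remaining pieces to lower the rank.

\subsection{Simplices of bounded span}\label{ss:span}

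The \emph{span} of a simplex $v_0<\dots<v_d$ is $|v_d|-|v_0|$. Let $\beta$ bound the ranks of the members of all sets $\E(b)$, put $\ell=n\beta$, and let $\Delta^\ell_C\subseteq\Delta_C$ consist of the simplices of span at most $\ell$. The next proof follows Stein's method of adding intervals \cite{Stein}.

\begin{lemma}[bounding the span]\label{lem:span}
If $C$ is convex, then the pair $(\Delta_C,\Delta_C^\ell)$ is $n$-connected.
\end{lemma}

\begin{proof}
We treat the edges $v<v'$ of span greater than $\ell$ in order of increasing span. The $\E$-expansions of $v$ that lie below $v'$ form a product $I=\prod_{b\in v}I_b$ of ordered sets with least and greatest elements. We attach the order complex $|I|$ along the subcomplex $\partial I$ of chains that omit $v$ or $v'$. The pair $(|I|,\partial I)$ is the product of the pairs $(|I_b|,\partial I_b)$ for which $I_b$ is not a point. There are more than $n$ of these, and none has a relative $0$-cell. Hence the product has no relative cells of dimension at most $n$.
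\end{proof}

Let $\iota(\sigma)$ be the set of pieces common to all vertices of a simplex $\sigma$. If $\sigma$ has span at most $\ell$, then at most $\ell$ pieces of its least vertex are expanded. So every vertex of $\sigma$ has at most $2\ell$ pieces outside $\iota(\sigma)$.

\subsection{Lowering the rank}\label{ss:lower}

\begin{theorem}[large objects]\label{thm:large}
There is $N$ such that $\Gamma(Z)$ has type $F_n$ for every $N$-large $J$-object $Z$.
\end{theorem}

\begin{proof}
Associate to $w\in\N^J$ the object $\sum w_jD_j$. Let $\mathcal A$ be the set of minimal vectors whose object is $N_0$-large, and let $\mathcal Z$ be the set of minimal non-zero vectors whose class in $K_J$ is zero. Both sets are finite.

\emph{Paths that lower the rank.} Let $\alpha\in\mathcal A$ and $\zeta\in\mathcal Z$. By Lemma \ref{lem:cancel}, a pseudovertex of type $\alpha+\zeta$ has the same image as one of type $\alpha$. By Proposition \ref{prop:FH}(1), the two are joined through a common upper bound by an edge path, each of whose vertices lies above one of the endpoints. Transporting finitely many such paths by isomorphisms, we may assume that all ranks on them are at most a constant $H$.

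Put $m=nH+1$. A \emph{label} is a pseudovertex $q$ together with an expression of its type as $\alpha+m\zeta$. Following $m$ of the above paths in succession gives a path $\gamma_q:[0,1]\to\Delta(\operatorname{im}q)$ starting at $q$. Its ranks are at most $|q|+H$, and it ends at rank at most $|q|-m$. Each of its vertices lies above a pseudovertex of type $\alpha+i\zeta$, with $0\le i\le m$. Two labels are compatible if they have no piece in common.

\emph{The complex.} Let $c$ bound the coordinate sums of all vectors $\alpha$ and $\alpha+m\zeta$. Put
\[
s=2\ell+(2n+2)c+1,\qquad N=sN_0,
\]
and let $Z$ be $N$-large. Let $C$ be the set of vertices of $Z$ that contain $s$ disjoint subsets with $N_0$-large images. Equivalently, the type of the vertex dominates a sum of $s$ members of $\mathcal A$. The set $C$ is non-empty, invariant and upward closed, so $\Delta_C$ is contractible. Let $C_k$ consist of its members of rank at most $k$. By Theorem \ref{thm:brown}, it suffices to show that $(\Delta_{C_k})$ is essentially $(n-1)$-connected.

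For a simplex $\sigma$ of $\Delta^\ell_C$, let $Q_\sigma$ consist of the labels $q\subseteq\iota(\sigma)$, of type $\alpha+m\zeta$, such that $\iota(\sigma)$ has at least $(s+n+1)c$ pieces of each domain type occurring in $\zeta$. We claim that there is $k_1$ such that $Q_\sigma$ is $(2n+2)$-abundant whenever $\sigma$ has a vertex $v$ of rank at least $k_1$.

The type of $v$ is one of the finitely many minimal vectors of class $[Z]$, plus a sum of members of $\mathcal Z$. If $|v|$ is large, this type therefore dominates $((s+n+1)c+2\ell)\zeta$ for some $\zeta\in\mathcal Z$. Any $2n+2$ given labels contain at most $(2n+2)c$ pieces. Among $s$ disjoint subsets of $v$ with types in $\mathcal A$, one avoids these pieces and lies in $\iota(\sigma)$. Enough unused pieces of $\iota(\sigma)$ remain to add a subset of type $m\zeta$. This proves the claim.

\emph{Moving a disc.} Consider a sphere of dimension less than $n$ in $\Delta_{C_{k_0}}$ that is null-homotopic in $\Delta_{C_k}$. Put $k'=k-\ell-(n+1)H$, and suppose that $k'-1>\max(k_0,k_1)$. We show that the sphere is null-homotopic in $\Delta_{C_{k-1}}$. Descending induction on $k$ will then finish the proof.

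By Lemmas \ref{lem:span} and \ref{lem:collar}, after a homotopy of the sphere in $\Delta_{C_{k_0}}$, it has a filling $f:B^d\to\Delta^\ell_{C_k}$ that sends a neighborhood of each point $p$ into a single simplex $\sigma_p$. Extend the rank affinely to a function $\rho$, and put
\[
P=\{p:\rho f(p)\ge k'-1\},\qquad \eta(p)=\min\{1,\ \rho f(p)-k'+1\}\quad(p\in P).
\]
Lemma \ref{lem:label}, applied to the sets $Q_{\sigma_p}$, gives a map $\theta$ on $P$. Write $\theta_q$ for its barycentric coordinates, and let
\[
t_q(p)=\eta(p)\,\theta_q(p)\big/\max_{q'}\theta_{q'}(p).
\]
We extend $t_q$ continuously by zero outside $P$.

At a point $p$, at most $n+1$ labels $q_0,\dots,q_i$ have $t_q(p)>0$. They are disjoint, and each is contained in every vertex of the carrier of $f(p)$. Under Proposition \ref{prop:FH}(3) we can thus write $f(p)=(y,q_0,\dots,q_i)$. Define
\[
f'(p)=\bigl(y,\ \gamma_{q_0}(t_{q_0}(p)),\ \dots,\ \gamma_{q_i}(t_{q_i}(p))\bigr).
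\]
The formula remains valid if we list further disjoint labels that are contained in those vertices and have $t_q(p)=0$. Hence $f'$ is continuous on each of finitely many closed sets covering $B^d$. It agrees with $f$ on the boundary.

Where $\eta=1$, one path has been completed and at most $n$ others have been started, so the ranks in the carrier of $f'(p)$ are at most $k-m+nH<k$. Elsewhere they are less than $k'+\ell+(n+1)H=k$.

Finally, each vertex of the carrier of $f'(p)$ lies above a vertex whose type is obtained from the type of a member of $C$ by subtracting at most $n+1$ vectors $j\zeta$, with $j\le m$. By the definition of $Q_\sigma$, each coordinate that changes is still at least $sc$. The new type therefore dominates the same sum of $s$ members of $\mathcal A$. As $C$ is upward closed, $f'$ has image in $\Delta_{C_{k-1}}$.
\end{proof}

\begin{corollary}[the case without cusps]\label{cor:nocusp}
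If $Z+Z\le Z$, then $\Gamma(Z)$ has type $F_\infty$. In particular, $\Gamma(T)$ has type $F_\infty$, and so does $\Gamma_S$ if there are no cusps.
\end{corollary}

\begin{proof}
We may assume $Z\neq\emptyset$. The set $\{i:D_i\le Z\}$ is closed, and $Z$ is $N$-large with respect to it for all $N$. The last assertions follow from \eqref{eq:T} and Lemma \ref{lem:cusps}(3).
\end{proof}

\section{Complexes of neighborhoods}\label{sec:nbhd}

We now build complexes that record only a neighborhood of the cusps. Subsection \ref{ss:one} treats one cusp. Subsection \ref{ss:two} expresses the finiteness properties of $\Gamma_S$ and of $\ker\phi$ through two filtrations.

In this section and the next, $n\ge1$ is fixed, and we assume that $\Pi$ and the set $J$ of cusp-free types are non-empty.

\subsection{The complex at one cusp}\label{ss:one}

\begin{definition}[the category $\cC_x$]
The objects of $\cC_x$ are those isomorphic to $U'+a$, where $U'\subseteq U_x$ is a neighborhood of $x$ and $a$ is cusp-free. The morphisms are the embeddings. Each object has a distinguished point, again called $x$, and every morphism preserves it.
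\end{definition}

This category is equivalent to a small one.

\begin{proposition}[a model of finite type]\label{prop:Yx}
There is a free $\cC_x$-complex $Y_x$ of finite type with contractible values.
\end{proposition}

\begin{proof}
Let $A\in\cC_x$. Each vertex $v$ of $A$ has one piece $\pi(v)$ containing $x$. Let $M(A)$ be the simplicial complex whose simplices are the images under $\pi$ of the simplices of $\Delta(A)$. Equivalently, they are the images of the chains in $\E(b)$ that start at $\{b\}$, where $b$ is any piece containing $x$. So $M$ is a functor.

The vertices of a simplex of $M(A)$ are totally ordered by strict inclusion of their images, and each piece is the largest vertex of only finitely many simplices. Hence $M$ is built from finitely many cells $(\cC_x(D,-)/H)\times B^d$, where $H$ has finite index in $\mathbb S(D,D)$.

Let $M_0(A)$ be the realization of the semi-simplicial space whose $q$-simplices are
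\[
\coprod_{A_0\subsetneq\dots\subsetneq A_q}\Delta(A_0)\times\Delta(A_1-A_0)\times\dots\times\Delta(A_q-A_{q-1}),
\]
where the $A_i$ are neighborhoods of $x$ in $A$. Deleting $A_q$ forgets the last factor. Deleting any other $A_i$ multiplies two adjacent factors by Proposition \ref{prop:FH}(3). All factors are contractible, so $M_0(A)$ is weakly equivalent to the order complex of the set of neighborhoods, which is a cone. The construction is functorial, and applying $\pi$ to the first factor gives a natural map $M_0\to M$. Now use Lemma \ref{lem:dominate}.
\end{proof}

A cell of $Y_x(A)$ is a pair consisting of a free cell of $Y_x$, based at some object $A'$, and an embedding $A'\to A$. We call the free cell its \emph{model} and the image of the embedding its \emph{support}. For a neighborhood $A_1\subseteq A$ of $x$, the complex $Y_x(A_1)$ is the subcomplex of cells supported in $A_1$. Hence
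\begin{equation}\label{eq:cap}
Y_x(A_1)\cap Y_x(A_2)=Y_x(A_1\cap A_2).
\end{equation}

\subsection{Two filtrations}\label{ss:two}

Put $\bX=\sum_{x\in\Pi}(U_x+T)$. From now on, neighborhoods in $U_x+T$ or in $\bX$ are required to be old.

\begin{definition}[the complexes $Y(Z)$, $Y^N$ and $\bY$]
Let $Z$ be $\bX$, or a neighborhood of $\Pi$ in $X$ or in $\bX$. Put
\[
Y(Z)=\bigcup\ \prod_{x\in\Pi}Y_x(A_x),
\]
where the union is over all families of disjoint neighborhoods $A_x\ni x$ in $Z$. The support $\supp\sigma$ of a product cell is the union of the supports of its factors. Let $Y^N\subseteq Y(X)$ consist of the cells $\sigma$ for which $X-\supp\sigma$ is $N$-large. Let $\bY_x$ be the union of the $Y_x(A)$ over all neighborhoods $A$ of $x$ in $U_x+T$, and let $\bY=\prod_x\bY_x\subseteq Y(\bX)$.
\end{definition}

By \eqref{eq:cap}, all finite intersections of the products $\prod Y_x(A_x)$ are contractible. So every non-empty union of them is contractible. This applies to $Y(Z)$ and $\bY$, and also to $Y^N$, which is non-empty by Lemma \ref{lem:cusps}(3).

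\begin{definition}[levels]
For a neighborhood $A$ of $\Pi$, put $\kappa(A)=\delta(A,U)$, and for a cell put $\kappa(\sigma)=\kappa(\supp\sigma)$. Let $W\subseteq K\otimes\R$ be the linear span of $\phi(\Lambda)$. The \emph{level} $h(\sigma)$ is the orthogonal projection of $\kappa(\sigma)$ to $W$. If $Y$ is one of our complexes and $c\in W$, then $Y[c,r]$ is the largest subcomplex of $Y^{(n)}$ whose cells all have level within distance $r$ of $c$. We write $Y[r]=Y[0,r]$.
\end{definition}

The value $\kappa(\sigma)$ is the sum of the $\delta(A_x,U_x)$, where the $A_x$ are the supports of the factors of $\sigma$. It is unchanged if each $A_x$ is moved by an embedding that is the identity near $x$. We have $\kappa(g\sigma)=\kappa(\sigma)+\phi(g)$ for $g\in\Lambda$ and $\sigma$ in $\bY$, while
\begin{equation}\label{eq:comp}
[X-\supp\sigma]=[X-U]-\kappa(\sigma)\qquad\text{for $\sigma$ in }Y(X).
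\end{equation}

\begin{proposition}[two applications of Brown's criterion]\label{prop:two}
\leavevmode
\begin{enumerate}
\item The group $\Lambda_x$ has type $F_\infty$, and it acts transitively on the cells of $\bY_x$ with a given model.
\item The group $\ker\phi$ has type $F_n$ if and only if $(\bY[r])$ is essentially $(n-1)$-connected.
\item For all sufficiently large $N$, the group $\Gamma_S$ has type $F_n$ if and only if $(Y^N[r])$ is essentially $(n-1)$-connected.
\end{enumerate}
The analogues of \textup{(2)} and \textup{(3)} hold for $FP_n(R)$. Moreover, there is a constant $e$ such that
\begin{equation}\label{eq:e}
|\kappa(\sigma)-h(\sigma)|\le e,\qquad|\kappa(\sigma)-\kappa(\tau)|\le e
\end{equation}
for every cell $\sigma$ of dimension at most $n$ in $Y(X)$ or $Y(\bX)$, and every cell $\tau$ in its carrier.
\end{proposition}

\begin{proof}
The complement of a neighborhood of $x$ in $U_x+T$ is the sum of a cusp-free object and a set obtained from $T$ by shortening finitely many tails. By \eqref{eq:T} it is isomorphic to $T$. So $\Lambda_x$ is transitive on the embeddings of any $A\in\cC_x$ into $U_x+T$, with stabilizers isomorphic to $\Gamma(T)$. Part (1) follows from Corollary \ref{cor:nocusp} and Theorem \ref{thm:brown}.

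The function $\kappa-h$ is $\Lambda$-invariant, hence bounded on $\bY^{(n)}$. Any cell of $Y(X)$ or $Y(\bX)$ can be moved into $\bY$ by embeddings that are the identity near the cusps. This gives the first bound in \eqref{eq:e}. The second holds because the carrier of a cell is a copy of one of finitely many finite complexes.

It follows that $\kappa$ takes finitely many values on $\bY[r]$ and on $Y^N[r]$. Two cells of $\bY$ with the same models and the same $\kappa$ lie in one orbit of $\ker\phi$, and $\ker\phi$ contains all cell stabilizers. This proves (2).

For (3), use the finite index subgroup of $\Gamma_S$ that fixes $\Pi$ pointwise. It acts on $Y^N$ and preserves $\kappa$, by \eqref{eq:comp}. The stabilizer of $\sigma$ is $\Gamma(X-\supp\sigma)$, which has type $F_n$ for large $N$ by Theorem \ref{thm:large}. If $N\ge N_0$, two cells with the same models and the same $\kappa$ have isomorphic complements by Lemma \ref{lem:cancel}, so they lie in one orbit.
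\end{proof}

\begin{lemma}[changing $N$]\label{lem:retract}
Suppose that $N\ge N'$ and $X-U\le N'u$. There is a cellular map $\varrho:Y^{N'}\to Y^N$ whose restriction to $Y^N$ is cellularly homotopic to the identity in $Y^N$. On each skeleton, the map and the homotopy change levels by a bounded amount.
\end{lemma}

\begin{proof}
Choose a copy of $Nu$ in $X$, and let $a_x$ be its intersection with $U_x$. Then $Nu\le N'u+\sum a_x$. For $A\in\cC_x$, let $Y'_x(A)$ be the union of the $Y_x(A')$ over the neighborhoods $A'$ with $a_x\le A-A'$. Such neighborhoods exist, since $U_x$ embeds in $A$. So $Y'_x$ is a subfunctor with contractible values. Choose a natural cellular map $Y_x\to Y'_x$, and a natural cellular homotopy in $Y_x$ from it to the identity.

Let $\varrho$ be the product of these maps, and perform the homotopies one factor at a time. By naturality, supports can only shrink, and $\varrho$ removes at least $\sum a_x$ from them. The change in level is bounded because each skeleton has finitely many models.
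\end{proof}

\section{Comparison of the two filtrations}\label{sec:compare}

We prove that $\Gamma_S$ has type $F_n$ if and only if $\ker\phi$ does. Each implication takes one subsection. We write the proofs for spheres, and indicate at the end of each the changes needed for cycles.

\subsection{From $\Gamma_S$ to the local groups}

\begin{lemma}[filling with a bounded amount of material]\label{lem:fill}
Suppose that $\Gamma_S$ has type $F_n$. For each $r$ there are $k$ and $r'\ge r$ with the following property. If $A\subseteq A'$ are neighborhoods of $\Pi$ in $\bX$, with $|\kappa(A)|\le r$ and $ku\le A'-A$, then $Y(A')[r']$ is non-empty, and every sphere of dimension less than $n$ in $Y(A)[r]$ is null-homotopic in it.
\end{lemma}

\begin{proof}
There are finitely many possibilities for $\kappa(A)$, so we may fix one of them, realized by a neighborhood $A_0$. Take $N$ as in Proposition \ref{prop:two}(3). There is an embedding $A_0+N_0u\to X$ that fixes each cusp and has $N$-large complement $a$. To find it, embed the cusp-free object $(A_0-U)+N_0u+Nu$ in $X$, and then embed each $A_0\cap U_x$ in a small neighborhood of $x$. Choose $k$ with $N_0u+a\le ku$.

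Let $\kappa(A)=\kappa(A_0)$. By Lemma \ref{lem:cancel}, there is an isomorphism $A+N_0u\to A_0+N_0u$ that is the identity on $A\cap A_0$. Hence there are a neighborhood $A''$, with $A\subseteq A''\subseteq A'$, and an isomorphism $A''\to X$ that takes $Y(A)$ into $Y^N$. Near the cusps it agrees with the chosen embedding, so it translates levels by a vector independent of $A$. The lemma now follows from Proposition \ref{prop:two}(3).
\end{proof}

\begin{proposition}\label{prop:up}
If $\Gamma_S$ has type $F_n$, or type $FP_n(R)$, then so does $\ker\phi$.
\end{proposition}

\begin{proof}
Take a sphere of dimension less than $n$ in a finite subcomplex $P_0\subseteq\bY[r]$. Below, ``bounded'' means bounded in terms of $r$, independently of the sphere.

The union of the $Y(\supp\tau)$, over the cells $\tau$ of $P_0$, is contractible. So the sphere is null-homotopic in a finite subcomplex $P\supseteq P_0$ of its $n$-skeleton. For each cell $\sigma$ of $P$, the vector $-\kappa(\sigma)$ is at bounded distance from $K^+$. We shall enlarge the supports so as to cancel this vector.

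There is a Lipschitz map $\mu:K\otimes\R\to[0,\infty)^J$ such that $\sum_j\mu_j(c)[D_j]$ is the point of $K^+$ nearest to $-c$. Indeed, subdivide $K^+$ into finitely many simplicial cones, lift the generators of their rays to $[0,\infty)^J$, extend linearly on each cone, and compose with the nearest point projection. Put
\[
m_j(\sigma)=\max\{\lceil\mu_j(\kappa(\tau))\rceil:\tau\text{ is a cell in the carrier of }\sigma\}.
\]
For each $j\in J$, choose an infinite sequence of distinct blocks of type $D_j$ that miss the supports of all cells of $P$. Let $A(\sigma,k)$ be the union of $\supp\sigma$ and the first $m_j(\sigma)+k$ blocks of each sequence. Then $A(\tau,k)\subseteq A(\sigma,k)$ for $\tau$ in the carrier of $\sigma$. By \eqref{eq:e}, $\kappa(A(\sigma,k))$ is bounded for each fixed $k$.

We construct a map $\Psi:P\to Y(\bX)$, equal to the identity on $P_0$, such that
\[
\Psi(\sigma)\subseteq Y(A(\sigma,k_d))[r_d]\qquad\text{whenever }\dim\sigma\le d,
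\]
where $k_d$ and $r_d\ge r$ are bounded. The non-emptiness in Lemma \ref{lem:fill} defines $\Psi$ on the vertices outside $P_0$. If $\sigma$ is a $(d+1)$-cell outside $P_0$, then its boundary is already mapped into $Y(A(\sigma,k_d))[r_d]$, and Lemma \ref{lem:fill} provides the extension and the next constants. Thus the sphere is null-homotopic in a finite subcomplex $P'\supseteq P_0$ of $Y(\bX)[r_n]$.

For each $x$, let $A_x$ be the union of the supports of the $x$-factors of the cells of $P'$. Embed $A_x$ in $U_x+T$ by fixing the part that already lies there and sending the rest, which is cusp-free, to unused blocks. These embeddings induce a map $P'\to\bY[r_n]$ that fixes $P_0$. Hence $(\bY[r])$ is essentially $(n-1)$-connected.

Under the hypothesis $FP_n(R)$, the proof of Lemma \ref{lem:fill} gives the same statement for reduced cycles. We then construct $\Psi$ as an augmentation-preserving map of cellular chain complexes, and the rest is unchanged.
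\end{proof}

\subsection{From the local groups to $\Gamma_S$}

Assume now that $\ker\phi$ has type $F_n$. The group $\Lambda$ translates levels by a lattice in $W$. So Proposition \ref{prop:two}(2) gives the following uniform statement.
\begin{itemize}
\item[$(\ast)$] For each $r$ there is $r'\geq r$ such that, for every $c\in W$, the complex $\bY[c,r']$ is non-empty, and spheres of dimension less than $n$ in $\bY[c,r]$ are null-homotopic in it.
\end{itemize}
These fillings may use more material than is available in $X$. We extract from them finitely many rules, which together use only a fixed amount.

Let $\Omega\subseteq W$ be a cube, triangulated so that $0$ is a vertex and all simplices have diameter at most $1$. For a non-empty finite ordered set $I$, let $\langle I\rangle$ be the simplex with vertex set $I$. Differences of levels make sense in any $\prod Y_x(A_x)$, since they are defined by $\delta$.

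\begin{lemma}[rules for changing the level]\label{lem:rules}
There is a constant $E$, independent of $\Omega$, with the following property. For some $k\ge N_0$ there are cellular maps
\[
\Phi:\Bigl(\prod_xY_x(A_x)\times\langle I\rangle\times\Omega\Bigr)^{(n)}\longrightarrow\prod_xY_x(A_x+I\times ku),
\]
natural in the $A_x\in\cC_x$ and under order-preserving injections of $I$, such that:
\begin{enumerate}
\item $\Phi(y,z,0)=y$;
\item $\Phi$ sends each cell $\sigma\times\tau\times\omega$ into a subcomplex whose levels are within $E$ of $h(\sigma)+c$, for all $c\in\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The source is a finite free complex over the product of the $\cC_x$ and the category of the sets $I$. It therefore suffices to define $\Phi$ on finitely many generating cells, in order of dimension. At first we take as target the union over all $k$. Both $A_x+I\times(u+u+\cdots)$ and $U_x+T$ consist of a small neighborhood of $x$ and countably infinitely many copies of each $D_j$, $j\in J$. So each value of this target is isomorphic to $\bY$, by an isomorphism that preserves differences of levels.

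On cells with $\omega=\{0\}$ use (1); then (2) holds with constant $e$. On the other vertices use the non-emptiness in $(\ast)$. If (2) holds with constant $E_{d-1}$ in dimensions below $d$, then the boundary of a $d$-cell is mapped to levels within $E_{d-1}+e+1$ of $h(\sigma)+c$, for $c\in\omega$. We fill it cellularly using $(\ast)$. The new constant $E_d$ depends only on $E_{d-1}$, on $e$, and on the function $r\mapsto r'$. Put $E=E_n$. The generating cells have compact images, so one value of $k$ serves for all of them.
\end{proof}

We now choose constants, in the following order. Put $E'=E+2e+1$. Let $\Omega$ contain the ball of radius $E'+1$ about $0$, and take $k$ and $\Phi$ from Lemma \ref{lem:rules}. Put $a=\Pi\times ku$. By Dickson's lemma there is $c_0$ such that, whenever $a$ embeds in the image of a pseudovertex, it embeds in the union of at most $c_0$ of its pieces. Choose $N'\ge N_0$ with
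\[
\bigl((2n+2)c_0+1\bigr)a\le N'u,\qquad X-U\le N'u .
\]

\begin{lemma}[one step]\label{lem:step}
Let $C\subseteq W$ be compact and convex. Let $P\subseteq Y^{N'}$ be a finite subcomplex of dimension at most $n$ whose levels are within $E'+1$ of $C$, and let $P_0\subseteq P$ be a subcomplex whose levels lie in $C$. There is a map $\Psi$ from $P$ to a finite subcomplex of $(Y^{N_0})^{(n)}$ whose levels are within $E'$ of $C$, such that $\Psi|P_0$ is homotopic in $P_0$ to the identity.
\end{lemma}

\begin{proof}
For each cell $\sigma$ of $P$, choose $(2n+2)c_0+1$ disjoint copies of $a$ in $X-\supp\sigma$. Choose a vertex $v$ of $X$ such that all of these copies are unions of pieces of $v$. A \emph{label} is an embedding $a\to X$ whose image meets at most $c_0$ pieces of $v$. Labels are compatible if their images are disjoint. Totally order the set $Q$ of labels, and let $Q_\sigma$ consist of those that miss $\supp\sigma$. Any $2n+2$ labels miss one of the copies chosen for $\sigma$, and that copy contains a label. So $Q_\sigma$ is $(2n+2)$-abundant.

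Take $g:P\to P$ from Lemma \ref{lem:collar}. The cells in the carrier of $\sigma$ are supported in $\supp\sigma$. Lemma \ref{lem:label} therefore gives $\theta:P\to L(Q)^{(n)}$ such that the labels in the carrier of $\theta(p)$ miss the support of the open cell containing $g(p)$.

By induction over the skeleta, choose a continuous map $\tilde h:P\to W$ that sends each cell into the convex hull of the levels of its carrier. Let $\xi(p)$ be the vector from $\tilde h(g(p))$ to the nearest point of $C$. Then $\xi(p)\in\Omega$, and $\xi=0$ on $P_0$. Let $P^*$ be the smallest subcomplex of $P\times L(Q)\times\Omega$ containing the image of $(g,\theta,\xi)$. For each cell $\sigma\times\tau\times\omega$ of $P^*$, the vertices of $\tau$ lie in $Q_\sigma$, and $h(\sigma)+c$ is within $2e+1$ of $C$ for all $c\in\omega$.

Consider such a cell, of dimension at most $n$. Let the $A_x$ be the supports of the factors of $\sigma$, and let $I$ be the vertex set of $\tau$. Each label contains one copy of $ku$ for each cusp, so we have an embedding
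\[
\sum_x(A_x+I\times ku)\longrightarrow X .
\]
Its complement contains a further member of $Q_\sigma$, and so is $N_0$-large. Composing $\Phi$ with the induced map sends the closed cell into $Y^{N_0}$. By naturality these maps agree on overlaps. They define a map $\Phi^*:(P^*)^{(n)}\to Y^{N_0}$, with image in a finite subcomplex whose levels are within $E+2e+1=E'$ of $C$.

Let $j$ be a cellular approximation to $(g,\theta,\xi)$, as a map of pairs
\[
(P,P_0)\to\bigl(P^*,\ P^*\cap(P_0\times L(Q)\times\{0\})\bigr),
\]
and put $\Psi=\Phi^*j$. By Lemma \ref{lem:rules}(1), $\Psi|P_0$ is homotopic in $P_0$ to $g|P_0$, and hence to the identity.
\end{proof}

\begin{proposition}\label{prop:down}
If $\ker\phi$ has type $F_n$, or type $FP_n(R)$, then so does $\Gamma_S$.
\end{proposition}

\begin{proof}
Choose $N\ge N'$ large enough for Proposition \ref{prop:two}(3), and for Lemma \ref{lem:cancel}(2) with the distance $E'+2e$. Take a sphere of dimension less than $n$ in a finite subcomplex $P_0\subseteq Y^N[r]$. It is null-homotopic in a finite subcomplex $P\supseteq P_0$ of $(Y^N)^{(n)}$.

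Let $C_0$ be the convex hull of the levels of $P$, and let $C_1\subseteq C_0$ be that of $P_0$. The convex sets $C_t=(1-t)C_0+tC_1$ decrease continuously with $t\in[0,1]$. Choose $0=t_0<\dots<t_s=1$ such that $C_{t_{i-1}}$ lies within distance $1$ of $C_{t_i}$.

We show by induction on $i$ that the sphere is null-homotopic in a finite subcomplex of $(Y^{N'})^{(n)}$ that contains $P_0$ and has levels within $E'$ of $C_{t_i}$. This holds for $i=0$. Given the statement for $i-1$, Lemma \ref{lem:step} gives it for $i$, except that the new complex is only known to lie in $Y^{N_0}$. But its levels are within $E'$ of $C_0$. By \eqref{eq:comp}, \eqref{eq:e} and convexity, the complement of each of its supports has class within $E'+2e$ of $N[u]+K^+$. By the choice of $N$, these complements are $N'$-large. This completes the induction.

The sphere is thus null-homotopic in $Y^{N'}[r+E']$. By Lemma \ref{lem:retract} it is null-homotopic in $Y^N[r']$, where $r'$ depends only on $r$. Proposition \ref{prop:two}(3) shows that $\Gamma_S$ has type $F_n$.

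Under the hypothesis $FP_n(R)$, statement $(\ast)$ holds for reduced cycles. The induction in Lemma \ref{lem:rules} then produces $\Phi$ as a natural augmentation-preserving chain map, induced by the projection on the cells with $\omega=\{0\}$. The map $j$ in Lemma \ref{lem:step} is unchanged, and $\Psi=\Phi^*j_*$ is a chain map that induces the identity on the homology of $P_0$. The argument above now applies to a cycle in $P_0$ and a chain that it bounds.
\end{proof}

\section{Finiteness lengths of groups}\label{sec:final}

Subsection \ref{ss:main} contains the main theorem and its general consequences. In Subsection \ref{ss:prod} we compute the local terms for product actions.

\subsection{A necessary and sufficient condition for type $F_n$}\label{ss:main}

\begin{theorem}[the finiteness length of $\Gamma_S$]\label{thm:main}
Suppose that an $S$-structure has finitely many domain types and that each group $\mathbb S(D,D)$ has type $F_\infty$. Suppose that it has an expansion scheme $\E$ that is $n$-connected for all $n$, with each set $\E(b)$ finite. Then the set $\Pi$ of cusps is finite, the local groups have type $F_\infty$, and the following hold, where $\lambda$ runs over the homomorphisms $K\to\R$ with $\lambda\phi\ne0$.
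\begin{enumerate}
\item $\fl(\Gamma_S)=\fl(\ker\phi)$ and $\fl_R(\Gamma_S)=\fl_R(\ker\phi)$.
\item The group $\Gamma_S$ has type $F_n$ if and only if $[\lambda\phi]\in\Sigma^n(\Lambda)$ for all $\lambda$. It has type $FP_n(R)$ if and only if $[\lambda\phi]\in\Sigma^n(\Lambda;R)$ for all $\lambda$.
\item For every field $R$,
\[
\min_\lambda\sum_{x\in\Pi}d(\lambda\phi_x)\ \le\ \fl(\Gamma_S)+1\ \le\ \fl_R(\Gamma_S)+1\ =\ \min_\lambda\sum_{x\in\Pi}d_R(\lambda\phi_x).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\Pi$ is finite by Lemma \ref{lem:cusps}. If it is empty, then $\Lambda$ is trivial, and (1) is Corollary \ref{cor:nocusp}. If $J$ is empty, then $\widehat X=\Pi$, $T=\emptyset$ and $K=0$. In that case ranks are bounded, so $\Gamma_S$ and the $\Lambda_x$ have type $F_\infty$ by Proposition \ref{prop:FH}. In all other cases, the local groups have type $F_\infty$ by Proposition \ref{prop:two}, and (1) follows from Propositions \ref{prop:up} and \ref{prop:down}. Parts (2) and (3) follow from (1) and Theorem \ref{thm:sigma}.
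\end{proof}

\begin{corollary}[groups of type $F_\infty$]
If $\phi$ has finite image, then $\Gamma_S$ has type $F_\infty$. This is the case if $\E$ is rich in contractions.
\end{corollary}

\begin{proof}
The first statement is immediate. Richness in contractions says that every pseudovertex in $X$ of sufficiently large rank contains a set of at least two pieces that can be replaced by one piece with the same image \cite[Definition 8.1 and Lemma 7.12]{FH}. Every cusp-free object embeds in $X$, and therefore has a vertex of bounded rank. So there are finitely many cusp-free objects up to isomorphism, and $K$ is finite.
\end{proof}

\begin{corollary}[orbits of cusps]\label{cor:orbits}
Let $m\ge1$.
\begin{enumerate}
\item If every orbit of non-isolated cusps has at least $m$ points, then $\Gamma_S$ has type $F_{m-1}$.
\item The group $\Gamma(mX)$ has type $F_{m-1}$, and for every field $R$,
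\[
\fl_R(\Gamma(mX))+1=m\,(\fl_R(\Gamma_S)+1).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We can choose the $U_x$ so that cusps in one orbit have isomorphic neighborhoods, and hence isomorphic pairs $(\Lambda_x,\phi_x)$. At an isolated cusp, $U_x$ is an atom and $\phi_x=0$. So if $\lambda\phi\neq0$, then at least $m$ of the numbers $d(\lambda\phi_x)$ are positive. This proves (1).

The copies of members of $S$ between the $m$ copies of $X$ form an inverse semigroup that satisfies the standing hypotheses and has group $\Gamma(mX)$. The cusp-free objects are the same as before, and each cusp is repeated $m$ times. Now (2) follows from (1) and Theorem \ref{thm:main}(3).
\end{proof}

If $X$ is one Houghton ray, then $\Gamma(mX)$ contains $H_m$ with finite index. So the bound $F_{m-1}$ cannot be improved \cite{Brown}.

\subsection{The local terms for product actions}\label{ss:prod}

For $i=1,\dots,m$, let $S_i$ act on $X_i$ with the compact ultrametric property: two domains are nested or disjoint, and the complement of a domain is a finite union of domains. Assume that the maximal $S_i$-structure, in which all non-zero members of $S_i$ are structure maps, has finitely many domain types and groups of type $F_\infty$. Let $S$ be the product action on $X=\prod X_i$. With the structure and scheme of \cite[Definition 4.32 and Proposition 6.23]{FH}, it satisfies the standing hypotheses. Its domains are boxes, and its structure maps are all products of structure maps. We have $\widehat X=\prod\widehat X_i$, and the cusps are the tuples of cusps.

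Fix a cusp $x=(x_1,\dots,x_m)$. The domains containing $x_i$ form a descending chain. If $x_i$ is isolated, let $U_i$ be its last term. Otherwise we call $i$ a \emph{direction} at $x$. In that case the terms far down the chain contain no other cusp, so a member of $S_i$ mapping one of them onto another fixes $x_i$ and shifts the rest of the chain. The types along the chain are therefore eventually periodic, without repetition inside a minimal period. Let $U_i=U_i^0\supset U_i^1\supset\cdots$ be the terms of one type in this part of the chain. Take $U_x=\prod U_i$, and for each direction $i$ put
\[
\epsilon_{x,i}=[U_1\times\dots\times(U_i-U_i^1)\times\dots\times U_m]\in K .
\]

\begin{proposition}[local terms for products]\label{prop:cube}
The classes $\epsilon_{x,i}$ generate $\phi_x(\Lambda_x)$. If $\lambda(\epsilon_{x,i})<0$ for some direction $i$, then $d(\lambda\phi_x)=\infty$. Otherwise $d(\lambda\phi_x)$ and $d_R(\lambda\phi_x)$ both equal the number of directions with $\lambda(\epsilon_{x,i})>0$.
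\end{proposition}

\begin{proof}
Number the directions $1,\dots,p$. For a piece $b=[f,U_x]$ of $U_x+T$, let $t_ib$ be obtained by restricting the $i$th factor to $U_i^1$. The operations $t_i$ commute, and any two such pieces have a common image under products of them. Let $C$ be the cube complex on these pieces in which the images of each $b$ span an orthant $[0,\infty)^p$. Flowing in the $i$th direction is a homotopy from the identity to $t_i$. A high power of $t_1\cdots t_p$ takes any finite subcomplex into one orthant. So $C$ is contractible, and in particular it has a cubical coordinate map to $\R^p$.

The group $\Lambda_x$ acts cocompactly on $C$ and transitively on its vertices. The cell stabilizers are isomorphic to $\mathbb S(U_x,U_x)\times\Gamma(T)$ and lie in $\ker\phi_x$. The operation $t_i$ changes $\delta(\operatorname{im}b,U_x)$ by $-\epsilon_{x,i}$, which proves the first statement. We compute the depth using the height $\lambda(\delta(\operatorname{im}b,U_x))$. Let $C_{\ge r}$ be the full subcomplex on the vertices of height at least $r$.

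If $\lambda(\epsilon_{x,i})<0$, the $i$th flow preserves $C_{\ge r}$ and moves any compact set into it. So $C_{\ge r}$ is contractible. We may now suppose that $\lambda(\epsilon_{x,i})$ is positive for $i\le k$ and zero for $i>k$, where $k\ge1$.

\emph{The lower bound.} Let $C'$ be a fiber, over an integer point, of the last $p-k$ coordinates. The ascending link of $b$ in $C'$ has one simplex for each non-empty set $I\subseteq\{1,\dots,k\}$ of ``colors'' and each $b'$ with $(\prod_{i\in I}t_i)b'=b$. The set $\operatorname{im}b'-\operatorname{im}b$ is a disjoint union of slabs, one for each non-empty $I'\subseteq I$. The slab for $I'$ has the factor $U_i-U_i^1$ for $i\in I'$, and the factors of $b$ elsewhere. Fix representatives for $b$ and for the vertices of the link. Since structure maps are products, a simplex then amounts to a set of vertices of distinct colors, together with an embedding of each slab with $|I'|\ge2$, such that all slabs are disjoint from each other and from $\operatorname{im}b$. Faces are obtained by forgetting slabs.

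We claim that the link of a simplex $\sigma$ that omits $q\ge1$ colors is $(q-2)$-connected; here $\sigma$ may be empty. Choose an omitted color $i$. Any finite subcomplex of the link that avoids $i$ can be coned off, by placing all the slabs that involve $i$ in unused blocks of $T$. In particular the link is non-empty. For $q\ge2$, the links of the vertices of color $i$ are $(q-3)$-connected by induction, so spheres of dimension at most $q-2$ can be moved off those vertices. The claim follows.

Thus ascending links in $C'$ are $(k-2)$-connected, and $(C',C'_{\ge r})$ is $(k-1)$-connected by the Morse lemma \cite{BB}. Over each open unit cube of $\R^{p-k}$, the pair $(C,C_{\ge r})$ is the product of that cube with such a pair. Hence $(C,C_{\ge r})$ is $(k-1)$-connected, $C_{\ge r}$ is $(k-2)$-connected, and $d(\lambda\phi_x)\ge k$.

\emph{The upper bound.} For $i\le k$, identify vertices of $C$ under all $t_j$ with $j\ne i$, and join the class of $b$ to that of $t_ib$. The resulting graph is connected, each vertex has one outgoing edge, and the $i$th coordinate increases along edges. So it is a tree. There is a cubical map from $C$ to the product of these $k$ trees, and the height factors through it.

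Fix $s\ge1$. For each $i\le k$, glue two copies of $U_i$ along $U_i^s$, and embed the product of the results with the remaining factors in $U_x+T$. The boxes whose $i$th factor, for each $i\le k$, is a copy of some $U_i^j$ with $j\le s$ span a cube $[-s,s]^k$ in $C$. This cube embeds in the product of trees, since shrinking other factors never identifies the two copies of $U_i^j$ for $j<s$. Its boundary is higher than its center by at least $s\min_{i\le k}\lambda(\epsilon_{x,i})$. In a contractible $k$-dimensional complex, a reduced $(k-1)$-cycle has a unique cellular filling. So every filling of the boundary in $C$ descends to the height of the center. Letting $s$ grow and translating by $\Lambda_x$, we see that the filtration is not essentially $(k-1)$-acyclic. Thus $d_R(\lambda\phi_x)\le k$.
\end{proof}

\begin{corollary}[product actions]\label{cor:prod}
Consider the homomorphisms $\lambda:K\to\R$ that are non-negative on all $\epsilon_{x,i}$ and positive on at least one. For a product action as above,
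\[
\fl(\Gamma_S)=\fl_R(\Gamma_S)=\min_\lambda\#\{(x,i):\lambda(\epsilon_{x,i})>0\}-1 .
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:cube}, the two outer terms in Theorem \ref{thm:main}(3) agree. The case $R=\Z$ follows because $\fl\le\fl_{\Z}\le\fl_{\mathbb Q}$.
\end{proof}

\begin{example}[products of trees and rays]
The semigroup of $QV$ acts on the vertices of the binary tree and has no cusps. So every product action as above that has it as a factor gives a group of type $F_\infty$. This includes $2QV$. The same holds for the $a$-ary tree, for any $a\ge2$.

Now let $S_i$ be the semigroup of Houghton's group $H_{n_i}$. Each $\epsilon_{x,i}$ is the class of a box whose $i$th factor is a point and whose other factors are rays. The type of this box does not depend on $x_i$, so it occurs for exactly $n_i$ pairs $(x,i)$. The number of boxes of one such type in a partition of a cusp-free object is unchanged by subdivision, and so defines a homomorphism $\lambda$. Corollary \ref{cor:prod} gives $\fl(\Gamma_S)=\min_in_i-1$. For one factor this is Brown's theorem. The groups $\Gamma_{mS_{H_2}}$ of piecewise translations of $\Z^m$ \cite[Example 3.34]{FH} are finitely generated but not of type $FP_2$.
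\end{example}

\begin{remark}[what remains]
Parts (1) and (2) of Theorem \ref{thm:main} are exact for $F_n$ and for $FP_n(\Z)$, but in general we have expressed the answer as a sum over the cusps only for field coefficients. The product formula for $\Sigma$-invariants can fail homotopically and over $\Z$ \cite{Schuetz}, and we do not know whether it can fail for local groups. Nor do we know whether $F_n$ and $FP_n(\Z)$ can differ under the standing hypotheses. By Corollary \ref{cor:prod}, they agree for product actions.
\end{remark}

\end{document}
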